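# Which symmetric quivers have induced orbit closures?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boos and Cerulli Irelli proved that the ordinary degeneration order, the symmetric degeneration order and the symmetric Ext-order agree for symmetric quivers of Dynkin type A. We determine all acyclic symmetric quivers for which the three orders agree, and all for which the first two agree. One case describes the closures of congruence classes of complex square matrices. We also disprove their conjecture on representation-directed algebras and prove two corrected forms of it.

## 1. Introduction

We work over $\mathbb C$ with finite-dimensional modules, and write $[X,Y]=\dim\operatorname{Hom}(X,Y)$. Let $Q$ be a quiver with an arrow-reversing involution $\sigma$. Let $\Lambda$ be the quotient of $\mathbb CQ$ by a $\sigma$-stable admissible ideal, with duality $\nabla$ as in [BC1].

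For $\varepsilon=\pm1$, an *$\varepsilon$-module* is a module $M$ with a nondegenerate $\varepsilon$-symmetric form that pairs $M_v$ with $M_{\sigma v}$ and makes $-\sigma(\alpha)$ adjoint to each arrow $\alpha$. The module $H(X)=X\oplus\nabla X$ is an $\varepsilon$-module for both signs. The *reduction* of $M$ by an isotropic submodule $T$ is $M/\!/T=T^\perp/T$. If it is zero, $T$ is *Lagrangian*.

For $\varepsilon$-modules of the same dimension vector there are four orders.

- $\le^\varepsilon_{\rm ext}$ is generated by $M\le^\varepsilon_{\rm ext}H(T)\oplus M/\!/T$.
- $M\le^\varepsilon_{\deg}N$ if $N$ is in the closure of the orbit of $M$ under graded isometries.
- $M\le_{\deg}N$ if $N$ is in the closure of the ordinary orbit of $M$.
- $M\le_{\hom}N$ if $[M,X]\le[N,X]$ for all $X$.

Each implies the next [BC1].

**Previous results.** The main theorem of [BC1] says that these orders agree for quivers of type $A$. Kinser, Lanini and Rajchgot [KLR] then described this order through the Bruhat order on involutions.

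In infinite type, Dmytryshyn and Kågström [DK] proved that $\le^\varepsilon_{\deg}$ equals $\le_{\deg}$ for skew-symmetric matrix pencils. Das and Dmytryshyn [DD] found the covering relations in that case. Closures of congruence classes of $2\times2$ and $3\times3$ matrices are described in [DFKKS].

It is conjectured in [BC1] that the main theorem holds for all representation-directed algebras. The same paper asks whether it holds for representation-finite algebras whose indecomposables are rigid. The counterexample to the equality of the degeneration orders in [BC2] has a loop, so it decides neither question.

**New results.** We single out two families of triples $(Q,\sigma,\varepsilon)$ with $Q$ acyclic of type $\widetilde A$.

- **Family I:** $\sigma$ fixes two vertices and $\varepsilon=-1$, or $\sigma$ fixes two arrows and $\varepsilon=1$.
- **Family II:** $\sigma$ fixes one vertex and one arrow, or $Q$ is the Kronecker quiver and $\sigma$ exchanges its arrows. Here $\varepsilon$ is arbitrary.

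**Theorem A.** *Let $(Q,\sigma)$ be any connected acyclic symmetric quiver, and let $\Lambda=\mathbb CQ$.*

1. *The orders $\le^\varepsilon_{\deg}$ and $\le_{\deg}$ agree on all $\varepsilon$-modules if and only if $Q$ has type $A$ or $(Q,\sigma,\varepsilon)$ is in family I or II. In these cases they equal $\le_{\hom}$.*
2. *The orders $\le^\varepsilon_{\rm ext}$, $\le^\varepsilon_{\deg}$ and $\le_{\deg}$ all agree if and only if $Q$ has type $A$ or $(Q,\sigma,\varepsilon)$ is in family I.*

The type $A$ case is quoted from [BC1]. The smallest member of family I recovers the result of [DK]. The smallest member of family II gives the following.

**Corollary.** *A complex square matrix $B$ lies in the closure of $\{gAg^{\mathsf T}:g\in GL_n\}$ if and only if the pencil $B+\lambda B^{\mathsf T}$ lies in the closure of the strict equivalence class of $A+\lambda A^{\mathsf T}$.*

**Theorem B.**

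1. *For each $\varepsilon$, the orders $\le^\varepsilon_{\deg}$ and $\le_{\deg}$ differ for some representation-directed algebra with four vertices. Thus the conjecture of [BC1] is false, and the question on rigid indecomposables has a negative answer.*
2. *If $\Lambda$ is representation-directed, then $\le^\varepsilon_{\rm ext}$ equals $\le^\varepsilon_{\deg}$.*
3. *If $\Lambda$ is representation-finite and $M\le_{\hom}N$ are $\varepsilon$-modules, then $M\oplus Z\le^\varepsilon_{\rm ext}N\oplus Z$ for some $\varepsilon$-module $Z$.*

We use standard Auslander–Reiten theory [ARS, Rin], and Bongartz's theorem that $\le_{\hom}$ equals $\le_{\deg}$ for Euclidean quivers [Bo1]. The rectangles in §5 are modelled on arguments for the Bruhat order of involutions [In]. The lifting of a minimal summand in §6 follows [Bo2].

## 2. Three general lemmas

Isomorphic $\varepsilon$-modules are isometric. Every $\varepsilon$-module is an orthogonal sum of indecomposable modules and modules $H(X)$ [DW; BC1, §2].

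A self-dual indecomposable $X$ has a form of exactly one *sign*, since transposition acts by $\pm1$ on the one-dimensional space $\operatorname{Hom}(X,\nabla X)/\mathrm{rad}$. So a self-dual module is an $\varepsilon$-module exactly when its indecomposable summands of sign $-\varepsilon$ have even multiplicities. In particular, removing the greatest common summand of two $\varepsilon$-modules leaves $\varepsilon$-modules.

An exact sequence $0\to X\to Y\to Z\to0$ gives $H(Y)\le^\varepsilon_{\rm ext}H(X\oplus Z)$.

For self-dual $M,N$ of the same dimension vector, put $\delta(X)=\delta_{M,N}(X)=[N,X]-[M,X]$. This function is zero only if $M\cong N$. The Auslander–Reiten formula gives
$$\delta(\tau X)=[X,N]-[X,M],\qquad \delta(\tau\nabla X)=\delta(X).\tag{1}$$

**Lemma 2.1 (parity).** *Let $0\to X\to E\to\nabla X\to0$ be almost split. For some sign $\eta$, the module $E$ has an $\eta$-form making $X$ Lagrangian. For this sign, $\delta_{M,N}(X)$ is even for all $(-\eta)$-modules $M,N$ of the same dimension vector.*

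*Proof.* The class of the sequence spans the socle of $\operatorname{Ext}^1(\nabla X,X)$, so it is an eigenvector of $\nabla$. Hence some isomorphism $E\to\nabla E$ induces $1$ and $\pm1$ on the end terms. Symmetrizing or antisymmetrizing it gives the form.

Let $f$ be a minimal projective presentation of $\nabla X$. Since $\tau\nabla X\cong X$, it is isomorphic to its $\sigma$-twisted transpose. It is indecomposable in the category of maps between projectives, so it has a sign as above. We may therefore take it to be a symmetric or skew-symmetric matrix over $\Lambda$.

For a module $M$ with a form, $\operatorname{Hom}(f,M)$ is then a bilinear form with kernel $\operatorname{Hom}(\nabla X,M)\cong\operatorname{Hom}(M,X)$. For one of the two signs of $M$ this form is alternating, so the parity of $[M,X]$ depends only on $\dim M$. That sign is not $\eta$, because $\delta_{E,H(X)}(X)=1$. ∎

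**Lemma 2.2 (exchange).** *Let $\alpha:T\to A$ and $\beta:T\to B'$ be isotropic embeddings into $\varepsilon$-modules, with reductions $A'$ and $B$. Suppose $g:B'\to A$ satisfies $g\beta=\alpha$ and $g^*\alpha=0$, where $g^*$ is the adjoint. Then $A\oplus B\le^\varepsilon_{\deg}A'\oplus B'$.*

*Proof.* The isotropic embeddings $(\alpha,t\beta):T\to A\perp B'$ give a continuous family of reductions, equal to $A'\oplus B'$ at $t=0$. For $t\ne0$, the isometry $\exp(t^{-1}(g-g^*))$ sends $(0,t\beta)$ to $(\alpha,t\beta)$. So the reduction is then $A\oplus B$. ∎

The next lemma systematizes the dimension comparison used in [BC2].

**Lemma 2.3 (obstruction).** *Suppose $M,N$ admit forms of both signs. Suppose there is a chain of $[N,N]-[M,M]>0$ proper $(-\varepsilon)$-degenerations from $M$ to $N$. Then $M\le_{\deg}N$ but $M\not\le^\varepsilon_{\deg}N$.*

*Proof.* The Lie algebra of the isometry group of an $\eta$-module $X$ is isomorphic to the $(-\eta)$-symmetric part of $\operatorname{Hom}(X,\nabla X)$ [BC1, §2]. So the dimensions of the two isometry groups add up to $[X,X]$. From $M$ to $N$, the dimension for $-\varepsilon$ increases by at least $[N,N]-[M,M]$. The dimension for $\varepsilon$ therefore does not increase. ∎

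## 3. Proof of Theorem B

**(1)** Let $\square$ be the quiver consisting of the paths $1\to2\to1^*$ and $1\to2^*\to1^*$, with $\sigma v=v^*$. We denote a thin module supported on a tree by its support.

Let $W$ be a $(-\varepsilon)$-module of dimension $(1,1,1,1)$ with all arrows nonzero. Its submodules $\{2,1^*\}$ and $\{2^*,1^*\}$ are Lagrangian. Hence two proper $(-\varepsilon)$-degenerations lead from
$$M=W^2\cong H(W)\quad\text{to}\quad N=H(\{2,1^*\})\oplus H(\{2^*,1^*\}).$$
We have $[M,M]=4$ and $[N,N]=6$, so Lemma 2.3 applies. Both are modules over $\mathbb C\square/\operatorname{ann}W$. This algebra is isomorphic to the commutative square, which is representation-directed.

**(2)** By directedness there is an integer function $w_0$ on indecomposables with $w_0(Y)>w_0(X)$ whenever $\operatorname{Ext}^1(X,Y)\neq0$. The function $w(X)=w_0(X)-w_0(\nabla X)$ has the same property, and $w(\nabla X)=-w(X)$.

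Let $M\le^\varepsilon_{\deg}N$. Decompose $N$ orthogonally as in §2, and let $t\in\mathbb C^*$ act on each indecomposable summand $X$ by $t^{w(X)}$. This is an action by isometric automorphisms of $N$.

In the vector space of $\varepsilon$-representations of $Q$, choose a $\mathbb C^*$-stable complement $\mathcal C$ to the tangent space of the orbit of $N$. Let $S$ be the variety of $\Lambda$-modules in $N+\mathcal C$. By transversality, the orbit of $M$ meets $S$ arbitrarily near $N$.

The space $T_NS$ consists of cocycles. By averaging with the involution, an $\varepsilon$-symmetric coboundary is tangent to the isometry orbit. So $T_NS$ embeds in $\operatorname{Ext}^1(N,N)$ and has only positive weights.

Let $\mathfrak m\subset\mathbb C[S]$ be the ideal of $N$. Each $\mathfrak m^k/\mathfrak m^{k+1}$ with $k\ge1$ has only negative weights. The coordinates on $\mathcal C$ of weight $\ge0$ thus lie in $\bigcap_k\mathfrak m^k$, and vanish on $S$ near $N$. Hence $M$ is obtained from $N$ by adding to the arrows maps that strictly raise weights.

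If all weights of $N$ are zero, then $M\cong N$. Otherwise the highest weight space $T$ is an isotropic submodule of $M$, and $N\cong H(T)\oplus N/\!/T$. The modules $M/\!/T$ and $N/\!/T$ again differ by maps that raise weights. Induction gives $M\le^\varepsilon_{\rm ext}N$.

**(3)** We symmetrize an argument of Riedtmann [Rie]. For each non-injective indecomposable $X$, take $\delta(X)$ copies of the almost split sequence starting at $X$. Let $Z$ be the sum of all middle terms and $Z'$ the sum of all end terms. Then $\delta_{Z,Z'}=\delta$, so $M\oplus Z'\cong N\oplus Z$.

By (1), these sequences can be grouped into dual pairs, leaving only self-dual sequences with $\delta(X)$ odd. By Lemma 2.1 the latter are Lagrangian for the sign $\varepsilon$. So $Z$ is an $\varepsilon$-module and $Z\le^\varepsilon_{\rm ext}Z'$. ∎

## 4. Coordinates in type $\widetilde A$

In §§4–6, the triple $(Q,\sigma,\varepsilon)$ belongs to family I or II. Let $\langle\,,\rangle$ be the Euler form, $\Phi$ the Coxeter transformation, and $h=(1,\dots,1)$. Then
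$$\langle a,b\rangle=\langle\sigma b,\sigma a\rangle=-\langle b,\Phi a\rangle.$$
The *rank* $\langle\dim X,h\rangle$ of an indecomposable $X$ is $1$, $0$ or $-1$ according as $X$ is preprojective, regular or preinjective. Write an $\varepsilon$-module as $M=P_M\oplus R_M\oplus\nabla P_M$, with $P_M$ preprojective and $R_M$ regular.

### Tubes

The regular modules form a serial abelian category. Length, top, socle and radical refer to this category. It is a sum of tubes $x$, and $M_x$ denotes the part of $M$ in $x$. Two tubes $x_1,x_2$ consist of string modules. The others consist of band modules and have period one. The duality sends $x$ to a tube $\bar x$.

In a tube of period $n$, label the simples $E_s$ periodically, so that $\tau E_s=E_{s-1}$ and $\nabla E_s=E_{1-s}$ in $\bar x$. The index set is $\mathbb Z$ or $\mathbb Z+\frac12$, and all intervals below are taken in it.

For $i+j\ge0$, let $(i,j)$ be the uniserial module with factors $E_{1-j},\dots,E_i$ from socle to top. Its length is $i+j$. It is isomorphic to its *translate* $(i+n,j-n)$, and its dual is $(j,i)$. Write $|i,j|$ for its dimension vector, extended to all $i,j$ by $|i+n,j|=|i,j|+h$.

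### Lines

A *line* is an indecomposable preprojective module. A *line class* is a real root of rank one. Lines $L,U,V$ have classes $l,u,v$. We use the following standard facts.

**(L1)** In each tube, a line class $l$ has an *end* $e$ modulo $n$: the number $\langle l,\dim E_s\rangle$ is $1$ for $s\equiv e$ and $0$ otherwise. The vectors $l+\dim E_{e+1}$ and $l-\dim E_e$ are line classes. They have ends $e+1$ and $e-1$ in this tube and unchanged ends elsewhere.

**(L2)** Let $l,l'$ be line classes with ends $e_k,e'_k$ in $x_k$, where $e_k\le e'_k<e_k+n_k$. Then for some integer $C$,
$$l'=l+|e'_1,-e_1|+|e'_2,-e_2|+Ch,$$
$$\langle l,l'\rangle=C+1,\qquad \langle l,l'\rangle+\langle l',l\rangle=\#\{k:e_k=e'_k\}.$$
For two lines, at most one of $\operatorname{Hom}(L,L')$ and $\operatorname{Ext}^1(L,L')$ is nonzero.

**(L3)** A nonzero map from a line to a preprojective module is injective, and its cokernel has no preinjective summand. A map from a line to a regular module is injective or has regular image. Both statements follow from additivity of rank.

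Write $L\subseteq U$ if $[L,U]>0$. In that case $[U,X]\le[L,X]$ for every line $X$. If $L$ is a line and $u$ is a line class with $\langle l,u\rangle>0$, then $u$ is the class of a line $U\supseteq L$.

### Points

The *points of $M$* in a tube form a translation-invariant multiset. It consists of:

- the pairs $(i,j)$ with $i+j>0$, counted by their multiplicity as summands of $M$;
- the pairs $(i,\infty)$, once for each line summand with end $i$;
- all *trivial points* $(i,-i)$, whose multiplicities play no role.

For $\varepsilon$-modules $M,N$ of the same dimension vector, let $\delta(p,q)$ be the value of $\delta_{M,N}$ on the module $(p-1,q)$. Put $\delta(p,q)=0$ if $p+q\le1$. This function is translation-invariant, and $\delta_x(p,q)=\delta_{\bar x}(q,p)$ by (1).

The number $[M,(p-1,q)]$ counts the points of $M$ in $[1-q,p)\times[q,\infty]$. Writing $\#_M$ for the number of points of $M$, we get
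$$\delta(p',q)-\delta(p,q)=(\#_N-\#_M)\big([p,p')\times[q,\infty]\big)\qquad(p\le p',\ p+q\ge1).\tag{2}$$
Consequently, if a finite box $[p,p')\times[q,q')$ contains no point of $M$, then
$$\delta(p,q)+\delta(p',q')\le\delta(p,q')+\delta(p',q).\tag{3}$$
Indeed, such a box lies above the trivial points, where (2) applies, or below them, where all four values vanish.

Formula (2) also gives a rule for computing $\delta_{M,M'}$.

**(R)** Replacing the points $(i,j),(i',j')$ by $(i,j'),(i',j)$ contributes the indicator functions of $(i,i']\times(j,j']$ and of its translates. We allow $i'$ or $j'$ to be infinite, and ignore points with first coordinate $\infty$.

### Diagonals

In a self-dual tube, the sets $q-p=cn$ with $c\in\mathbb Z$ are the *diagonals*. The function $\delta$ and the finite points of $M$ are invariant under reflection in each diagonal. Shifting the labels of the simples by $cn/2$ makes any given diagonal the *main* diagonal $p=q$.

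Apply Lemma 2.1 to the almost split sequences
$$0\to(p-1,p)\to(p,p)\oplus(p-1,p-1)\to(p,p-1)\to0.$$
It shows that all nonzero modules on a diagonal have the same sign. Call the diagonal *good* if this sign is $\varepsilon$, and *bad* otherwise. The lemma also shows that **$\delta$ is even on bad diagonals**.

**Lemma 4.1.** *In family I, all tubes are self-dual and all diagonals are bad. In family II, exactly $x_1,x_2$ are self-dual, and their diagonals are alternately good and bad.*

*Proof.* An $\varepsilon$-module has an $\varepsilon$-symmetric form at a fixed vertex and a $(-\varepsilon)$-symmetric form at a fixed arrow. In family I both fixed points carry alternating forms. In family II one is symmetric and one is alternating. For the Kronecker quiver, use the arrows $\alpha\pm\sigma\alpha$ to see this.

In the universal cover, the modules of a string tube are the intervals between two arrows of a given orientation. The diagonals correspond to the reflections lifting $\sigma$, whose centres lie alternately over the two fixed points. A self-dual interval is thin, so its form at the centre is symmetric. This proves the claims for $x_1,x_2$.

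In family I, a $(-\varepsilon)$-module with invertible arrows amounts to two nondegenerate symmetric forms $b_1,b_2$, with monodromy $\pm b_1^{-1}b_2$. Every invertible Jordan block arises this way, so all indecomposable band modules have sign $-\varepsilon$. In family II, a self-dual simple band module would carry a nondegenerate alternating form in dimension one, which is impossible. ∎

**Lemma 4.2.** *Suppose the main diagonal is good and $|i|\le j\le k$.*

1. *The module $(j,j)\perp(k,k)$ has an isotropic submodule $(-i,k)$, projecting injectively to $(k,k)$, with reduction $H(i,j)$.*
2. *If $i\ge0$, then $H(k,j)$ has an isotropic submodule $(-i,k)$ with reduction $(i,i)\perp(j,j)$.*

*Proof.* Let $G=(k,k)$ and $G_s=(s,k)\subseteq G$, so that $G_s^\perp=G_{-s}$. Give $\mathbb C^2$ a nondegenerate symmetric form. Consider an isotropic submodule of $G\otimes\mathbb C^2$ of the form $G_{-s}\otimes z+G_{-t}\otimes\mathbb C^2$, with $s\le t$. Its reduction is $H(s,t)$ if $z$ is isotropic, and $(s,s)\perp(t,t)$ otherwise.

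For a basis $v,w$ of $\mathbb C^2$, the inclusion
$$G_{-j}\otimes w\ \subseteq\ G_{-i}\otimes v+G_{-j}\otimes\mathbb C^2$$
has quotient $(-i,k)$. For (1), take $v$ isotropic and $w$ anisotropic. For (2), make the opposite choice. ∎

**Lemma 4.3.** *Let $V,V'$ be lines. Let $Z=\bigoplus_x(i_x,j_x)$, where $i_x$ is the end of $V$ in $x$, and suppose $\dim Z=v+\sigma v'$. Then there is an exact sequence $0\to V\to Z\to\nabla V'\to0$.*

*If $V=V'$ and $Z$ is self-dual, then $V$ is Lagrangian for a form on $Z$. In each self-dual tube, the diagonal through $(i_x,j_x)$ has the sign of this form.*

*Proof.* Choose $f:V\to Z$ inducing a nonzero map to the top of each nonzero summand. No proper regular submodule contains its image. By (L3) and dimensions, $f$ is injective. Its cokernel has rank $-1$ and no nonzero regular or preprojective quotient, so it is $\nabla V'$.

In the self-dual case, composition with $f$ is an injection $\operatorname{Hom}(Z,\nabla Z)\to\operatorname{Hom}(V,\nabla Z)$. It is bijective, since both dimensions count the occurrences of the tops of $Z$ as composition factors. The maps $\psi$ with $\nabla f\circ\psi\circ f=0$ thus form a space isomorphic to $\operatorname{Hom}(V,\ker\nabla f)=\mathbb C$. This space is stable under transposition. A nonzero $\psi$ in it is invertible, because its cokernel is a regular quotient of $\nabla V$. This gives the form.

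Finally, if the point is $(b,b)$, then $\delta_{Z,H(V)}(b+1,b+1)=1$. Parity determines the sign. ∎

## 5. Rectangle moves

Fix $\varepsilon$-modules $M\le_{\hom}N$ and put $\delta=\delta_{M,N}$. Let $(i',j')$ be a nontrivial point of $M$, possibly with $j'=\infty$. Throughout this section we assume:

**(H)** The function $\delta(p,q)$ vanishes at every finite point $(p,q)$ of $M$ with $p+q<i'+j'$.

Let $(i,j)$ be a finite point of $M$ with $i<i'$ and $j<j'$. Put $I=(i,i']$ and $J=(j,j']$. We call $(i,j)$ the *bottom* and $(i',j')$ the *top* of the rectangle $R=I\times J$.

The rectangle is *admissible* if $\delta>0$ at all its finite elements and $|I|\le\min(n,|J|)$. It is *clean* if, in addition, $\delta(p,p)\ge2$ for all $p\in I$ whenever $j<i<i'<j'$ in the coordinates of a good diagonal.

**Lemma 5.1.** *Suppose $\delta(i',j')>0$. For $j'=\infty$, this means $\delta(i',q)>0$ for all large $q$. Then there is a clean rectangle with top $(i',j')$ or, if $j'$ is finite, with top $(j',i')$.*

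*Proof.* Choose a maximal rectangle $(a,i']\times(b,j']$ on which $\delta>0$. By maximality there are zeros $(a,q)$ and $(p,b)$ with $(p,q)$ in the rectangle. By (3), the box $[a,p)\times[b,q)$ contains a point $(i,j)$ of $M$.

After reflecting if necessary, $|I|\le|J|$. If $|I|>n$, replace $(i,j)$ by $(i+n,j-n)$. The new rectangle lies in the union of the old one and a translate of it. Repeating this *narrowing* gives an admissible rectangle. If there are no good diagonals, we are done.

Otherwise use coordinates of a good diagonal. Call the bottom *proper* if $j-i\in[0,n]$ modulo $2n$. Call the top *proper* if it is infinite or $i'-j'\in[0,n]$ modulo $2n$. Narrowing preserves these properties. Choose an admissible rectangle with as many proper corners as possible.

Suppose it is not clean, so that $j<i<p\le i'<j'$ and $\delta(p,p)=1$. We claim that $\delta>0$ on $R'=(j,i']\times(i,j']$.

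Only the part $(j,i]\times(i',j']$ lies outside $R$ and its reflection. Suppose it contains a zero $(a,b)$, and choose $a$ maximal and then $b$ minimal. The box $[a,p)\times[p,b)$ has no zeros, hence no points of $M$ by (H). Now (3) gives
$$2\le\delta(a,p)+\delta(p,b)\le\delta(a,b)+\delta(p,p)=1.$$
This proves the claim.

Suppose $i-j\ge n$ and $j'-i'\ge n$. Then we can apply (3) in the same way with $(a,b)=(p-n,p+n)$. Here $\delta(a,b)=1$ by translation, while $(a,p)$ and $(p,b)$ lie on a bad diagonal. This gives $4\le2$. Hence $\min(i-j,j'-i')<n$.

If $i-j\le j'-i'$, then passing to $R'$ changes the bottom from improper to proper and keeps the top. Otherwise, passing to the reflection of $R'$ changes the top from improper to proper and keeps the bottom. In either case the first side is no longer than the second. Narrowing now contradicts our choice. ∎

**Proposition 5.2.** *Let $R$ be clean. If $j'=\infty$, let $P'$ be a line summand of $M$ with end $i'$, and assume that $\dim P'-|i',-i|$ is the class of a line $U$. Then there is $M'\not\cong M$ with the following properties.*

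- *$M\le^\varepsilon_{\deg}M'$, and $M\le^\varepsilon_{\rm ext}M'$ in family I.*
- *$\delta_{M,M'}\le\delta$ on regular modules.*
- *$P_{M'}=P_M$ if $j'<\infty$. Otherwise $P_{M'}$ is obtained by replacing $P'$ by $U$.*

*Proof.* For $j'=\infty$, read $(i',j')$ as $P'$ and $(i,j')$ as $U$. By (L3), $P'/U\cong(i',-i)$.

Call the bottom *folded* if $i\le j<i'$ in the coordinates of some good diagonal. Call the top *folded* if $i<j'\le i'$ in such coordinates. Since $|I|\le n$, each corner has at most one such diagonal.

If the two diagonals coincide, then $I=J$. In this case replace $(i,i)\oplus(i',i')$ by $H(i,i')$. This is a degeneration by Lemma 4.2(1), applied to the triple $(-i,i,i')$.

In all other cases, replace the summand $A\oplus B$ of $M$ by $A'\oplus B'$ as follows. Each folded row uses the coordinates of its own diagonal.

| Top | $A$ | $A'$ |
|---|---|---|
| not folded | $H(i',j')$ | $H(i,j')$ |
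| folded, $j'=i'$ | $(i',i')$ | $(i,i)$ |
| folded, $j'<i'$ | $H(i',j')$ | $(i,i)\oplus(j',j')$ |

| Bottom | $B$ | $B'$ |
|---|---|---|
| not folded | $H(i,j)$ | $H(i',j)$ |
| folded, $i=j$ | $(i,i)$ | $(i',i')$ |
| folded, $i<j$ | $H(i,j)$ | $(j,j)\oplus(i',i')$ |

For a folded top we have $j\le i$, so $i\ge0$. In every case $T=(-i,i')$ has isotropic embeddings $\alpha:T\to A$ and $\beta:T\to B'$ with reductions $A'$ and $B$. This is immediate in the first two rows of each table, and is Lemma 4.2 in the third.

We check the hypotheses of Lemma 2.2. If $j'=\infty$, then $\alpha$ extends to $g:B'\to\nabla P'$, since $\operatorname{Ext}^1(B'/T,\nabla P')=0$. If $j'<\infty$, all summands of $B'$ have length at most $i'+j'$. The summands of $A$ are injective among such regular modules, so again $\alpha$ extends to some $g$.

If the top is not folded, we can take $g$ with values in the isotropic summand $\nabla(i',j')$. Then $g^*g=0$, so $g^*\alpha=0$.

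If the top is folded, then $\alpha(T)\subseteq\operatorname{rad}^{i+j'}A$. So $g^*\alpha=0$ provided the summands of $B'$ have length at most $i+j'$. For a bottom that is not folded, this is the inequality $|I|\le|J|$. For a folded bottom, the two good diagonals are at least $2n$ apart. In the bottom coordinates we then have $j'>i+2n$, so $i+j'>2i'$.

Thus Lemma 2.2 gives $M\le^\varepsilon_{\deg}M'$. In family I nothing is folded, and the degeneration comes from the exact sequence
$$0\to(i,j')\to(i',j')\oplus(i,j)\to(i',j)\to0.$$

It remains to bound $\chi=\delta_{M,M'}$ on the tube $x$. The bound on $\bar x$ follows by symmetry, and $\chi$ vanishes on all other tubes. The translates of $R$ are pairwise disjoint. If $x\ne\bar x$, then $\chi$ is the indicator of their union by (R), so $\chi\le\delta$.

If $x=\bar x$, we add the indicators of the reflected rectangles, which are also pairwise disjoint. In the coordinates of a diagonal, $R$ meets its reflection in $(I\cap J)^2$. By (R), each folding subtracts the indicator of the corresponding square and of its translates.

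So we need only $\delta\ge2$ on the remaining squares. On their diagonals this holds by parity or cleanness. Elsewhere (H) and (3) give $2\delta(p,q)\ge\delta(p,p)+\delta(q,q)\ge4$. ∎

## 6. The positive part of Theorem A

Let $M\le_{\hom}N$ be non-isomorphic $\varepsilon$-modules. We prove $M\le^\varepsilon_{\deg}N$, and $M\le^\varepsilon_{\rm ext}N$ in family I, by induction on $[N,N]-[M,M]$. Removing common summands does not increase this number, so we assume there are none.

It suffices to find a *move*: a proper symmetric degeneration $M'$ of $M$, of Ext type in family I, with $\delta_{M,M'}\le\delta$. By (1), this inequality need only be checked on lines and regular modules.

We first record a formula. Put $d=\dim P_N-\dim P_M$. Let $F=\bigoplus F_x$, where $x$ runs over a finite set of tubes containing all regular summands of $M$ and $N$. Suppose each $F_x$ is indecomposable and longer than all those summands.

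Choose a line class $v$ whose ends in these tubes are the simples $\tau\operatorname{soc}F_x$. Counting composition factors gives $[R,F]=-\langle\dim R,v\rangle$ for $R=R_M,R_N$. Since $\dim R_N-\dim R_M=-d-\sigma d$, we obtain
$$\delta(F)=\langle d,\ v+\dim F\rangle+\langle d,\ -\Phi\sigma v\rangle.\tag{4}$$
Both second arguments are line classes.

### Step 1. $\delta$ is positive at a finite point of $M$

Choose such a point of minimal length. Then (H) holds, and §5 gives a move.

This covers the case where $M$ and $N$ are both regular. Indeed, $d=0$, so $\delta$ vanishes on long regular modules by (4). A pair $(p,q)$ with $\delta(p,q)>0$ and $p+q$ maximal is a point of $M$ by (3).

From now on, $\delta$ vanishes at all finite points of $M$.

### Step 2. $P_M\ne0$

Since $[P_N,P_M]\ge[P_M,P_M]>0$, some line summand $L$ of $N$ maps nontrivially to $P_M$. Choose one of minimal dimension. Then $\operatorname{Ext}^1(L,N)=0$ by (L2) and (L3).

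By Bongartz's theorem there is an arc $N_t$ of ordinary representations with $N_0=N$ and $N_t\cong M$ for $t\ne0$. The dimension $[L,N_t]$ is constant near $0$, so the split inclusion of $L$ deforms to embeddings $L\to N_t$. Their cokernels tend to $N/L$.

By semicontinuity, for each line $X$ the condition $[\operatorname{coker}s,X]\le[N/L,X]$ defines a nonempty open set of maps $s:L\to P_M$. There are countably many lines. So a Zariski dense set $\mathcal S$ of nonzero maps satisfies all these conditions.

For $s\in\mathcal S$, let $P'\subseteq P_M$ be the preimage of the regular part of $\operatorname{coker}s$. By (L3), $P'$ is a line and $P''=P_M/P'$ is preprojective. For all lines $X$,
$$[L,X]+[P'',X]\le[N,X].$$
If $0\to P'\to P_M\to P''\to0$ does not split, then replacing $H(P_M)$ by $H(P'\oplus P'')$ is a move. So assume it splits for all $s\in\mathcal S$. Then $P'\not\cong L$, and
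$$\delta(X)\ge[L,X]-[P',X]\quad\text{for all lines }X.\tag{5}$$
It now suffices to find a clean rectangle with top given by $P'$ and with $L\subseteq U$.

**Case (a): $[L,P']\ge2$ for some $s$.** Here $\langle l,u\rangle\ge1$ for every rectangle of width at most $n$. By Lemma 5.1, it suffices to find a tube in which $\delta$ is positive on all sufficiently long modules.

For large $p+q$, formula (2) gives $\delta(p+n,q)-\delta(p,q)=\langle d,h\rangle$. So $\langle d,h\rangle\ge0$, and any tube works if this number is positive.

Suppose it is zero. To compute $\langle d,v\rangle$ for a line class $v$, we may add a large multiple of $h$ to $v$. Then (5) and (L2) give
$$\langle d,v\rangle=\delta(V)\ge\langle l-\dim P',v\rangle\ge[L,P']-1\ge1.$$
So $\delta(F)\ge2$ for every $F$ as in (4), and the required tube exists.

**Case (b): $[L,P']=1$ for all $s$.** Only finitely many lines $P'$ occur, so one occurs for a dense set of maps $s$. Then every map $L\to P_M$ extends along the inclusion $L\subset P'$.

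By (L2), in some tube the ends $e$ of $L$ and $i'$ of $P'$ satisfy $e<i'<e+n$. For $e<p\le i'$, let $L_p$ be the line of class $l+|p,-e|$. Since $L\subset L_p\subseteq P'$, we have $[L_p,P_M]=[L,P_M]$. Hence
$$(\#_N-\#_M)\big([e,p)\times\{\infty\}\big)=\langle l-l_p,d\rangle=[L,P_N]-[L_p,P_N]+\delta(\tau L_p)\ge1.$$
The last inequality holds because the split inclusion $L\to P_N$ does not extend to $L_p$.

Choose a finite point $(i,j)$ of $M$ with $e\le i<i'$ and $j$ maximal. The trivial points show $j\ge-e$. By (2),
$$\delta(p,q)>\delta(e,q)\qquad(e<p\le i',\ q>j).$$
So $(i,i']\times(j,\infty]$ is admissible, and $L\subseteq U$.

Suppose $j<i$ in the coordinates of a good diagonal. The reflected point $(j,i)$ and the maximality of $j$ force $j<e$. For $p\in(i,i']$ we then have $\delta(p,p)>\delta(e,p)=\delta(p,e)>0$. So the rectangle is clean.

### Step 3. $M$ is regular and $P=P_N\ne0$

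If $P$ is not rigid, replace two of its line summands by a nonsplit extension, and do the dual in $\nabla P$. This gives $N'<^\varepsilon_{\rm ext}N$. We have $M\le_{\hom}N'$, since $M$ is regular and $\dim P$ is unchanged, so induction applies.

Assume therefore that $P$ is rigid. Let $\pi=\dim P$, let $r$ be its rank, and fix a line summand $L$.

In each tube, let $e$ be the end of $L$. Choose a point $X_x=(i,j)$ of $M$ with $i\ge e$ and $j$ maximal. Then $i<e+n$ and $j\ge-e$. By (2),
$$\delta(p,q)=\delta(e,q)+\#_N\big([e,p)\times[q,\infty]\big)\qquad(p\ge e,\ q>j).\tag{6}$$

Let $K=(i,\infty)\times(j,\infty)$. Let $\Omega$ be the union of the translates of $K$ and, if $x=\bar x$, of their reflections. It contains no point of $M$. By (6) and (2),
$$\delta(p,q)\ge1,\qquad\delta(p+n,q)\ge\delta(p,q)+r\qquad\text{for }(p,q)\in\Omega.\tag{7}$$
Also (3) gives the following.

**(Q)** If a quadrant in $\Omega$ is symmetric about a diagonal and $\delta\ge2$ on its part of that diagonal, then $\delta\ge2$ on the whole quadrant.

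**A numerical identity.** Put $f=\sum_x|e,j|$ and $u'=\sigma(f-l)$. By (L1), $u'$ is a line class whose end in a self-dual tube is $j$. Let $\rho_x$ count the finite points of $N$ in $[e,\infty)\times(j,\infty)$. Put
$$\gamma_x=\delta(e,j+1)+\rho_x,\qquad\gamma=\sum_x\gamma_x\ge0.$$
We have $[(e,j),M_x]=[L,M_x]$ and $[(e,j),N_x]=[L,N_x]-\rho_x$. So (1) gives
$$\gamma_x=\langle|e,j|,\sigma\pi\rangle+[L,N_x]-[L,M_x].$$
Summing over $x$ gives $\gamma=\langle f,\sigma\pi\rangle-\langle l,\pi+\sigma\pi\rangle$, that is,
$$\langle\pi,u'\rangle=\langle l,\pi\rangle+\gamma\ge1.\tag{8}$$

In $x_1,x_2$ choose coordinates with $e\le j<e+n$. The reflected point shows that $i\le j$. Write
$$u'=l+|j_1,-e_1|+|j_2,-e_2|+Ch.$$
Let $w_k$ be the number of summands of $P$ with end in $[e_k,j_k]$, so that $1\le w_k\le r$. By (L2) and (8),
$$Cr+w_1+w_2=\langle\pi,u'\rangle+\langle l,\pi\rangle=2\langle l,\pi\rangle+\gamma\ge2.\tag{9}$$
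Thus $C\ge-1$, and $C=-1$ forces $w_1,w_2\ge2$.

Let $\beta\in\{0,1,2\}$ be the number of bad main diagonals in $x_1,x_2$. Let $Y$ be the sum of the $X_x$ over the band tubes. The definition of $u'$ gives
$$l+\sigma l+Ch=|e_1,e_1|+|e_2,e_2|+\dim Y.\tag{10}$$

In family II we have $C\equiv\beta\pmod2$. To see this, take large $c_1,c_2$ with $c_1+c_2\equiv C\pmod 2$. By (10), Lemma 4.3 applies to $Y\oplus\bigoplus_k(e_k,e_k+c_kn_k)$ and a line with class in $l+\mathbb Zh$. The two string summands therefore have the same sign, which means $c_1+c_2\equiv\beta$.

The following two cases thus cover all possibilities.

**Case (a): family II, with either $C\ge\beta$, or $(C,\beta)=(-1,1)$ and $i=j$ in the tube with good main diagonal.**

We create one line. Put
$$u=l+\sum_{k\ \rm good}|i_k,-e_k|+\sum_{k\ \rm bad}|j_k,-e_k|+\tfrac12(C-\beta)h.$$
If $C\ge\beta$, then $\langle l,u\rangle>0$. In the other subcase $u=u'$, and (8) applies. So $u$ is the class of a line $U$ containing a summand of $P$.

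If the main diagonal of $x_k$ is good, put $(a,b)=(i,j)$. Otherwise let $(a,b)=(j-\frac n2,i+\frac n2)$; this is the point $(j,i)$ in the coordinates of the good diagonal $q=p-n$. In both cases $|a|\le b\le a+n$ and $U$ has end $a$. Formula (10) becomes
$$u+\sigma u=\sum_k|a_k,a_k|+\dim Y.$$

Let $B_k=(a_k,a_k)$ if $a_k=b_k$, and $B_k=H(a_k,b_k)$ otherwise. Then $B=B_1\oplus B_2\oplus Y$ is a summand of $M$. Put $G=\bigoplus_{a_k<b_k}(b_k,b_k)$. We claim that $B\le^\varepsilon_{\rm ext}H(U)\oplus G$.

By Lemma 4.3, the line $V$ of class $u+\sum_k|b_k,-a_k|$ is Lagrangian in the $\varepsilon$-module $Z=Y\oplus\bigoplus_k(b_k,b_k)$. By Lemma 4.2(1), $Z\perp G$ has an isotropic submodule $T=\bigoplus_k(-a_k,b_k)$ that projects injectively to $Z$ and has reduction $B$.

The pairing gives a map $V\to\nabla T$ whose image lies in no proper regular submodule. It is not injective, by dimensions. By (L3) it is onto, with kernel $U$. It follows that
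$$(U\oplus T)^\perp=T\oplus\big((V\oplus G)\cap T^\perp\big).$$
The last summand maps onto $G$ with kernel $U$. So $U$ is isotropic in $B$ with reduction $G$, which proves the claim.

Replace $B$ by $H(U)\oplus G$ to get $M'$, and put $\chi=\delta_{M,M'}$. On a line $X$ we have $\chi(X)=[U,X]\le\delta(X)$. In a band tube, $\chi$ counts the translates of $K$ containing a given pair, so $\chi\le\delta$ by (7).

In $x_k$, rule (R) shows that $\chi$ counts the translates of $(a,\infty)^2\setminus(a,b]^2$. This set lies in $\Omega$, which settles the pairs with $\chi=1$. A pair with $\chi=m\ge2$ has a translate $(p,q)$ with $p>a+(m-2)n$ and $q>a+n$. The quadrant $(a,\infty)\times(a+n,\infty)\subseteq\Omega$ is symmetric about a bad diagonal. By parity, (Q) and (7), we get $\delta(p,q)\ge m$. So $M'$ is a move.

**Case (b): family I; or family II with $(C,\beta)=(0,2)$; or family II with $(C,\beta)=(-1,1)$ and $i<j$ in the tube with good main diagonal.**

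We create two lines. No $X_x$ lies on a good diagonal, so $H(X_x)$ is a summand of $M$ whenever $x=\bar x$.

For each unordered pair $x\ne\bar x$, let $m_1\ge m_2\ge0$ be the two largest lengths of summands of $M_x$. Shorten $X_{\bar x}$ from length $m_1$ to length $m_2$. Let $t$ be the sum of the numbers $m_1-m_2$, and let $X$ be the sum of all the resulting $X_x$. Then $H(X)$ is a summand of $M$.

In such a tube, write $\delta[m]$ for the value on the module of length $m$. By (2),
$$\delta[m]-\delta[m-1]\ge r-\#\{\text{summands of }M_x\text{ of length}\ge m\}.\tag{11}$$
Hence $\gamma_x$ and $\gamma_{\bar x}$ are at least $\delta[m_1]\ge(r-1)(m_1-m_2)$. So $\gamma\ge2t(r-1)$. Put $u''=u'-th$. By (8),
$$\langle\pi-l,u''\rangle\ge\langle l,\pi\rangle-1-C+\gamma/2.$$

We claim that the left side is positive.

- If $C=-1$, this is immediate.
- If $C=0$, then both main diagonals are bad. Failure would give $\langle l,\pi\rangle=1$ and $\gamma=0$. Then $w_1=1$ by (9), and $\delta(j_1+1,j_1+1)=1$ by (6). This contradicts parity.
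- If $C\ge1$, we are in family I and $t=0$. The value of $\delta$ on a general simple band module is $r$, so $r$ is even. Rigidity of $P$ gives $\langle\pi-l,u'\rangle\ge C(r-1)>0$.

So $r\ge2$, and $u''$ is the class of a line $U''$ containing a summand of $P/L$. Let $U\supseteq L$ have class $l+\sum_k|i_k,-e_k|$. Then $u+\sigma u''=\dim X$, and Lemma 4.3 gives
$$0\to U\to X\to\nabla U''\to0.$$
Replace $H(X)$ by $H(U\oplus U'')$ to get $M'>^\varepsilon_{\rm ext}M$. The function $\chi=\delta_{M,M'}$ is at most $\delta$ on lines. If $x\ne\bar x$, then $\chi[m]=(m-m_1)_++(m-m_2)_+\le\delta[m]$ by (11).

Let $x=\bar x$. We first show $\delta\ge2$ at every pair $(p,q)\in K$ lying on a diagonal. On bad diagonals this is parity. On good diagonals there are three possibilities.

- If $p>e+n$, then $L$ contributes at least two points to (6).
- If $q>e+n$, then (6) gives $\delta(p,q)>\delta(e,q)=\delta(q-n,e+n)\ge1$.
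- Otherwise $p=q$, so the main diagonal is good and $C=-1$. Then (6) gives $\delta(p,p)\ge w_k\ge2$.

By (R), $\chi(p,q)=\kappa(p,q)+\kappa(q,p)$, where $\kappa$ counts the translates of $K$ containing the pair. Each term grows by at most one when $p$ grows by $n$. By (7) and $r\ge2$, it suffices to prove $\chi\le\delta$ when $(p,q)\in\Omega$ and $(p-n,q)\notin\Omega$.

At such a pair both terms are at most one. If both equal one, a translate of the pair lies in the intersection of $K$ with one of its reflections, and (Q) gives $\delta\ge2$. So $M'$ is a move.

This completes the induction. ∎

## 7. The negative part of Theorem A

**The Ext-order in family II.** On a good diagonal take $a\ge1$ and $b=a+2n$. The modules $B'=(a+1,a+1)$ and $A=(b+1,b+1)$ have the same socle $T$. It is isotropic in both, with reductions $(a,a)$ and $(b,b)$. The adjoint of an embedding $B'\to A$ kills $T$. Lemma 2.2 gives
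$$(a,a)\oplus(b+1,b+1)<^\varepsilon_{\deg}(a+1,a+1)\oplus(b,b).$$
The right side is a sum of two non-isomorphic self-dual indecomposables, so it has no nonzero summand $H(X)$. Hence this is not a relation in $\le^\varepsilon_{\rm ext}$.

It remains to show that $\le^\varepsilon_{\deg}$ and $\le_{\deg}$ differ outside type $A$ and families I and II. Since $Q$ is acyclic, $\sigma$ cannot fix two adjacent vertices. This excludes types $D$, $E$ and $\widetilde E$, and leaves four cases.

**Type $\widetilde A$, with both fixed points carrying symmetric forms.** The opposite sign belongs to family I, so every simple band module is self-dual of sign $\varepsilon$. Take two non-isomorphic ones $E,E'$, a line $L$, and the line $V$ of class $l+h$. Both $E$ and $E'$ are quotients of $V$ with kernel $L$. Hence
$$M=H(V)\le_{\deg}N=H(L)\oplus E\oplus E'.$$
This pair is modelled on Zwara's example of a non-unibranch orbit closure [Zw].

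Suppose there is an arc $N_t$ of $\varepsilon$-modules with $N_0=N$ and $N_t\cong M$ for $t\ne0$. Since $\operatorname{Ext}^1(L,N)=0$, the spaces $\operatorname{Hom}(L,N_t)$ form a vector bundle near $0$. Pulling back the form maps this bundle to the space of $\varepsilon$-symmetric maps $L\to\nabla L$. At the split inclusion this map is a submersion along the fibre, as one sees by varying the component in $\nabla L$.

By the implicit function theorem, the inclusion extends to isotropic embeddings $L\to N_t$. Their reductions tend to $E\oplus E'$. For small $t$ they are therefore sums of two non-isomorphic simple band modules.

Now let $(s,g):L\to V\oplus\nabla V$ be any isotropic embedding. If $s=0$, the reduction is $H(\operatorname{coker}g)$. If $s\ne0$, it is an extension of the regular module $\operatorname{coker}s$ by its dual. Neither is a sum of two non-isomorphic self-dual simple regular modules. This is a contradiction.

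**Type $\widetilde A$, with $\sigma$ a half-turn and at least four arrows.** Contracting all but two $\sigma$-pairs of arrows gives the quiver $\square$ of §3. Inserting $1$ and $-1$ on each contracted pair defines an exact fully faithful functor from representations of $\square$ to those of $Q$. It preserves forms and Lagrangian submodules. So Lemma 2.3 applies to the image of the example in §3.

**Type $\widetilde D$.** The only symmetric quiver of type $\widetilde D_4$ is $1,2\to0\to1^*,2^*$.

For $\varepsilon=1$, take $M=H(\{1,0,2^*\})$ and $N=H(\{0,1^*,2^*\})$. A general vector of $M_0$ generates a submodule $\{0,1^*,2^*\}$, which is Lagrangian for the symplectic form. Since $[N,N]-[M,M]=3-2$, Lemma 2.3 applies.

For $\varepsilon=-1$, consider the modules
$$G_k=\{k,0,k^*\}\ \ (k=1,2),\qquad S=\{0\},\qquad W=\{1,2,0,1^*,2^*\}.$$
They have sign $+1$, and there are no nonzero maps between distinct ones. Taking opposite forms on the two summands, we get diagonal Lagrangian embeddings
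$$\{0,k^*\}\subset G_k\perp S,\qquad\{k,0,1^*,2^*\}\subset G_k\perp W\qquad(k=1,2).$$
Let $L$ be the sum of these four submodules. Four proper orthogonal degenerations lead from $M=(G_1\oplus G_2\oplus S\oplus W)^2$ to $N=H(L)$.

Between distinct summands of $N$, the only nonzero Hom spaces go from each summand of $L$ to three of the four summands of $\nabla L$. They are one-dimensional. So $[N,N]=8+12$ and $[M,M]=16$, and Lemma 2.3 applies.

For larger $\widetilde D_n$, the involution reverses the central path. Insert maps $\pm1$ along this path as in the previous case. If the path has a fixed arrow, the form at $0$ becomes the form carried by that arrow, and the functor exchanges the two signs. Both signs were treated for $\widetilde D_4$, so both fail for $\widetilde D_n$.

**Wild type.** There is a positive vector $d$ with $\langle d,e_v\rangle+\langle e_v,d\rangle<0$ for every simple root $e_v$ [Ka]. After adding $\sigma d$, we may assume $\sigma d=d$. Each multiple $md$ is a Schur root [Ka]. So a general representation of dimension $md$ is stable for a suitable stability parameter [Sch, Ki], and so is its dual.

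The stable representations depend on $1-m^2\langle d,d\rangle$ parameters. A self-dual stable representation has a sign, and its isometry group is $\{\pm1\}$. Subtracting the dimension of the symmetric base change group from that of the symmetric representation space, we see that the self-dual ones depend on at most $-\frac12m^2\langle d,d\rangle+O(m)$ parameters.

For large $m$ we can thus choose four pairwise non-isomorphic stable modules
$$B_1,\quad B_2,\quad B_{1^*}=\nabla B_1,\quad B_{2^*}=\nabla B_2.$$
They are Hom-orthogonal bricks. All $\operatorname{Ext}^1$ groups between them are nonzero, since $\langle d,d\rangle<0$.

For each arrow $\rho:v\to w$ of $\square$, choose a cocycle $\zeta_\rho$ with nonzero class in $\operatorname{Ext}^1(B_v,B_w)$. No arrow of $\square$ is fixed, so we may take $\zeta_{\sigma\rho}$ to be the transpose of $\zeta_\rho$. Send a representation $X$ of $\square$ to the space $\bigoplus_vX_v\otimes B_v$, with an arrow $\alpha$ of $Q$ acting by
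$$\sum_v1\otimes B_v(\alpha)+\sum_\rho X_\rho\otimes\zeta_\rho(\alpha).$$

This functor is exact and preserves forms and Lagrangian submodules. Between simple modules it is bijective on Hom and injective on $\operatorname{Ext}^1$. By induction on length and the five lemma, it is fully faithful. Lemma 2.3 applies to the image of the example in §3. This completes the proof of Theorem A. ∎

*Proof of the Corollary.* Take the Kronecker quiver with $\sigma$ exchanging the arrows, and $\varepsilon=-1$. Its $\varepsilon$-modules are the pairs $(A,A^{\mathsf T})$. The isometry group acts by congruence, and the ordinary base change group acts by strict equivalence. Apply Theorem A(1). ∎

## References

[ARS] M. Auslander, I. Reiten, S. Smalø, *Representation Theory of Artin Algebras*, Cambridge University Press, 1995.

[BC1] M. Boos, G. Cerulli Irelli, On degenerations and extensions of symplectic and orthogonal quiver representations, arXiv:2106.08666.

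[BC2] M. Boos, G. Cerulli Irelli, Symmetric degenerations are not in general induced by type A degenerations, *Rend. Mat. Appl.* 43 (2022), 133–149.

[Bo1] K. Bongartz, Degenerations for representations of tame quivers, *Ann. Sci. École Norm. Sup.* 28 (1995).

[Bo2] K. Bongartz, On degenerations and extensions of finite dimensional modules, *Adv. Math.* 121 (1996), 245–287.

[DD] S. Das, A. Dmytryshyn, Minimal degenerations of orbits of skew-symmetric matrix pencils, *Linear Multilinear Algebra* 74 (2026), 255–275.

[DFKKS] A. Dmytryshyn, V. Futorny, B. Kågström, L. Klimenko, V. Sergeichuk, Change of the congruence canonical form of 2-by-2 and 3-by-3 matrices under perturbations and bundles of matrices under congruence, *Linear Algebra Appl.* 469 (2015).

[DK] A. Dmytryshyn, B. Kågström, Orbit closure hierarchies of skew-symmetric matrix pencils, *SIAM J. Matrix Anal. Appl.* 35 (2014).

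[DW] H. Derksen, J. Weyman, Generalized quivers associated to reductive groups, *Colloq. Math.* 94 (2002).

[In] F. Incitti, The Bruhat order on the involutions of the symmetric group, *J. Algebraic Combin.* 20 (2004).

[Ka] V. Kac, Infinite root systems, representations of graphs and invariant theory, *Invent. Math.* 56 (1980).

[Ki] A. King, Moduli of representations of finite dimensional algebras, *Quart. J. Math.* 45 (1994).

[KLR] R. Kinser, M. Lanini, J. Rajchgot, Equivariant geometry of symmetric quiver orbit closures, arXiv:2410.06929.

[Rie] C. Riedtmann, Degenerations for representations of quivers with relations, *Ann. Sci. École Norm. Sup.* 19 (1986).

[Rin] C. M. Ringel, *Tame Algebras and Integral Quadratic Forms*, Lecture Notes in Math. 1099, Springer, 1984.

[Sch] A. Schofield, General representations of quivers, *Proc. London Math. Soc.* 65 (1992).

[Zw] G. Zwara, An orbit closure for a representation of the Kronecker quiver with bad singularities, *Colloq. Math.* 97 (2003).
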